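\documentclass[11pt]{article}
\usepackage[totalwidth=14.0cm,totalheight=21.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathrm{mc}}
\newcommand{\mb}{\mathrm{mb}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\wm}{w_{\max}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\smallQED}{\hfill{\tiny($\Box$)}\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Asymptotically Optimal Lower Bounds for Maximum Weight Bisections
of Triangle-free Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bisection splits the vertices of a graph into two parts that are as equal in size as possible. Gerke, Gutin, Yeo and Zhou proved that every edge-weighted triangle-free subcubic graph other than $K_{1,3}$ has a bisection carrying $613/855$ of the total weight. Wu and Zeng raised this to $11/15$, the value for the Petersen graph. We show that the right constant for large graphs is $4/5$. An $n$-vertex weighted triangle-free subcubic graph $G$ has a bisection of weight at least $(4/5-O(n^{-1/59}))w(G)$, and one of weight at least $\frac45w(G)-63\wm$, where $\wm$ is the largest edge weight. The constant $4/5$ is best possible, and so is the order of the second error term. On the way we prove the conjecture of Gutin and Yeo that $G$ has a cut of weight at least $\frac45w(G)$.
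\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{weighted graph} $G=(V,E,w)$ has a non-negative real weight $w(e)$ on each edge $e$. We write $n$ for its order, $w(G)$ for its total weight and $\wm$ for its largest edge weight. For $X\subseteq V$, the \emph{cut} $\delta(X)$ consists of the edges with exactly one end in $X$. It is a \emph{bisection} if $|X|$ and $|V\setminus X|$ differ by at most one. The maximum weights of a cut and of a bisection are denoted by $\mc(G)$ and $\mb(G)$. A graph is \emph{subcubic} if no vertex has degree above three.

Hopkins and Staton \cite{HS} proved that a triangle-free cubic graph has a cut containing $4/5$ of its edges, and Bondy and Locke \cite{BL} extended this to subcubic graphs. For weighted graphs, Gutin and Yeo \cite{GY} obtained the proportion $8/11$ and proposed the following.

\begin{conjecture}\label{conj:GY}\cite{GY}
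Every weighted triangle-free subcubic graph $G$ satisfies $\mc(G)\ge\frac45w(G)$.
\end{conjecture}

The best bound so far is $\frac{15}{19}w(G)$, due to Hausmann \cite{Ha}, who also verified the conjecture for odd girth at least nine. The conjecture would follow from \v{S}\'amal's conjecture that triangle-free cubic graphs are homomorphic to the Clebsch graph; see \cite{DS}.

Weighted bisections were studied by Gerke, Gutin, Yeo and Zhou \cite{GGYZ1,GGYZ2}. They showed that $\mb(G)\ge\frac23w(G)$ for subcubic $G$, and later found the sharp bound for every maximum degree \cite{GGYZ3}. For triangle-free subcubic graphs other than $K_{1,3}$ they proved $\mb(G)\ge\frac{613}{855}w(G)$ and conjectured the constant $11/15$. Wu and Zeng recently confirmed this.

\begin{theorem}\label{thm:WZ}\cite{WZ}
Every weighted triangle-free subcubic graph $G\not\cong K_{1,3}$ satisfies $\mb(G)\ge\frac{11}{15}w(G)$.
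\end{theorem}

The Petersen graph attains this bound. We show that only graphs of bounded order can come close to it. In Section \ref{sec:cuts}, we prove Conjecture \ref{conj:GY}. In Section \ref{sec:bis}, we show that balancing the two parts costs asymptotically nothing: every weighted triangle-free subcubic graph satisfies
\begin{equation}\label{eq:main}
\mb(G)\ge\frac45w(G)-63\wm
\qquad\text{and}\qquad
\mb(G)\ge\Big(\frac45-2n^{-1/59}\Big)w(G)
\end{equation}
(Theorems \ref{thm:add} and \ref{thm:mult}). The first bound improves Theorem \ref{thm:WZ} whenever $w(G)>945\wm$. The second improves it for all weight functions once $n$ is large enough, although the threshold it gives is enormous.

The constant $4/5$ cannot be increased for any $n\ge5$, since all the weight may be spread evenly over a $5$-cycle. Nor can the error terms be dropped. Take an odd number $k$ of disjoint Petersen graphs with unit weights. Every cut has at most $12k$ edges. Every bisection has an odd number of edges, as the graph is cubic and its parts have odd size $5k$. Hence
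\[
\mb(G)\le12k-1=\frac45w(G)-\wm=\Big(\frac45-\frac{2}{3n}\Big)w(G).
\]
So the first bound in \eqref{eq:main} is sharp apart from the number $63$. For arbitrary weights we have not determined the order of the error term, and we expect these examples to be the worst.

\begin{conjecture}
Every weighted triangle-free subcubic graph $G$ of order $n$ satisfies $\mb(G)\ge\big(\frac45-\frac2{3n}\big)w(G)$.
\end{conjecture}

Our proofs move a few vertices at a time across a cut, a standard technique for these graphs (see, e.g., \cite{BL,Ha}). The new ingredient is Lemma \ref{lem:family}, which provides, for an arbitrary cut, a family of such moves that treats all edges evenly. To obtain a bisection we walk from a set to its complement. Walks of this kind were used by Mamleev and Shapko \cite{MS} to find nearly balanced colourings of cubic graphs. We keep the weight high along the walk by a discrete analogue of the mountain pass argument \cite{AR}.

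From now on, $G=(V,E,w)$ is a weighted triangle-free subcubic graph. Call $S\subseteq V$ \emph{small} if $G[S]$ is connected and $|S|\le10$. A small set satisfies $|\delta(S)|\le3|S|-2(|S|-1)\le12$. For $X,S\subseteq V$ we have $\delta(X\sd S)=\delta(X)\sd\delta(S)$. The \emph{gain} of $S$ at $X$ and the \emph{deficit} of $X$ are
\begin{align*}
g_X(S)&=w(\delta(X\sd S))-w(\delta(X))=w(\delta(S)\setminus\delta(X))-w(\delta(S)\cap\delta(X)),\\
\df(X)&=\tfrac45w(G)-w(\delta(X)).
\end{align*}

\section{Conjecture \ref{conj:GY} for all triangle-free subcubic graphs}\label{sec:cuts}

The following lemma does not involve the weights.

\begin{lemma}\label{lem:family}
For every $X\subseteq V$ there is a family $\mathcal S_X$ of small sets, with repetitions allowed, such that
\begin{description}
\item[(i)] each edge of $\delta(X)$ lies in $\delta(S)$ for at most $2$ members $S$ of $\mathcal S_X$;
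\item[(ii)] each other edge lies in $\delta(S)$ for at least $8$ and at most $12$ members $S$ of $\mathcal S_X$.
\end{description}
\end{lemma}

\begin{proof}
Colour $X$ red and $V\setminus X$ blue. Let $H=\delta(X)$ and $F=E\setminus H$, and let $N_H(v)$ be the set of \emph{$H$-neighbours} of $v$, that is, its neighbours of the other colour. As $G$ is triangle-free,
\begin{equation}\label{eq:T}
\text{the two ends of an edge of $F$ have no common $H$-neighbour.}
\end{equation}

We will construct a finite list $\mathcal F$ of functions $f:V\to\{0,1,2,\dots\}$, each positive on at most ten vertices. Summing over $f\in\mathcal F$, put $m(v)=\sum f(v)$, $m(u,v)=\sum\min\{f(u),f(v)\}$ and
\[
\rho(u,v)=\sum|f(u)-f(v)|=m(u)+m(v)-2m(u,v).
\]
It suffices to achieve $\rho\le2$ on $H$ and $8\le\rho\le12$ on $F$. Indeed, an edge $uv$ leaves exactly $|f(u)-f(v)|$ of the level sets $\{a:f(a)\ge i\}$, $i\ge1$. We then let $\mathcal S_X$ consist of the vertex sets of the components induced by all these level sets.

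\step{Step 1: Windows.}
A vertex is \emph{full} if it has three $H$-neighbours, and \emph{thin} otherwise. Both ends of an edge of $F$ are thin. A \emph{thread} is a component of the graph formed by the thin vertices and the edges of $H$ between them. It is a path or an even cycle. The \emph{windows} of a cycle are the sets of four consecutive vertices, one for each starting vertex. The windows of a path $u_1\dots u_k$ are
\[
I_j=\{u_i:\ 1\le i\le k,\ j-3\le i\le j\},\qquad 1\le j\le k+3.
\]
Windows with different indices count as different even if they are equal as sets.

An \emph{arm} at $x$ is an edge $xu\in H$ with $x$ full and $u$ thin. Then $u$ is an end of a path thread, which we number so that $u=u_1$. The arm \emph{owns} the \emph{short} window $I_1$ and the \emph{long} window $I_2$. If the thread has a second arm, that arm uses the reverse numbering, so it owns $I_{k+3}$ and $I_{k+2}$. Thus no window is owned twice, even when $k=1$. Windows without an owner are \emph{free}.

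If $k\ge2$, then $u_2$ is the \emph{tip} of the arm, and we call it a tip \emph{at $x$}. It has the colour of $x$. A tip is \emph{pendant} if it has only one $H$-neighbour. A pendant tip is the tip of just one arm, and a non-pendant tip is incident with at most one edge of $F$. For each pendant tip $u_2$, we add $u_2$ to the short window of its arm and create one more free window $\{u_2\}$. Now the following hold.
\begin{description}
\item[(W1)] A pendant tip lies in six windows, and every other thin vertex in four.
\item[(W2)] An edge of a thread is contained in at least three windows, and in four if one of its ends is a pendant tip.
\item[(W3)] No window contains both ends of an edge of $F$, by \eqref{eq:T}.
\end{description}

\step{Step 2: Special vertices.}
A full vertex is \emph{active} if there is an arm at it. Two adjacent active vertices are \emph{mates}. An active vertex has at most two mates, and if it has two, then it has exactly one arm.

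Call $x$ \emph{special} if it has two mates $y,y'$, its arm $xu$ has a tip $t$, and $tb\in F$ for some $b\in N_H(y)\cap N_H(y')$. Fix such a $b$, and write
\[
N_H(y)=\{x,b,z\},\qquad N_H(y')=\{x,b,z'\},
\]
where possibly $z=z'$. We use the letters $u,t,y,y',b,z,z'$ in this sense whenever $x$ is special. The vertex $b$ is a thread by itself. So the arms $yb$ and $y'b$ have no tips, and $y,y'$ are not special. By \eqref{eq:T} applied to $tb$, we have $t\notin\{z,z'\}$.

We say that $x$ has \emph{type 1} if $zz'\notin F$, and \emph{type 2} if $zz'\in F$. Suppose that $x$ has type 2. Since $N_H(u)=\{x,t\}$, neither $z$ nor $z'$ is an $H$-neighbour of $u$. The vertex $t$ has at most one $H$-neighbour besides $u$, and by \eqref{eq:T} it is not adjacent to both $z$ and $z'$. We may therefore name $y$ and $y'$ so that
\begin{equation}\label{eq:tz}
\text{$t$ and $z$ have no common $H$-neighbour.}
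\end{equation}

\step{Step 3: Slots and blocks.}
Give each active vertex two \emph{slots}. For each pair of mates, \emph{link} a slot of one to a slot of the other. A vertex of type 1 uses the same slot for both its mates, and every other vertex uses different slots for different mates. The links divide the slots into connected classes, called \emph{blocks}. Since mates of special vertices are not special, a block consists of one slot, of two slots of a pair of mates, or of three slots belonging to a vertex of type 1 and its mates. In particular, the two slots of a vertex lie in different blocks.

Each arm at $x$ will place its short window in one slot of $x$ and its long window in the other. For a block $B$, let $f_B$ be the sum of the indicator functions of the vertices having a slot in $B$ and of the windows placed in those slots. Let $\mathcal F$ consist of all the functions $f_B$ and the indicator functions of all free windows.

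It remains to place the windows. If $x$ is special, its long window goes to the unlinked slot for type 1, and to the slot linked to $y$ for type 2. For a slot $s$, let $T(s)$ be the set of non-pendant tips of the arms whose long window is in $s$. Put $N(s)=\emptyset$ if $s$ is unlinked, and $N(s)=N_H(v)$ if the only link of $s$ is to a slot of $v$.

\begin{claim}\label{cl:place}
At an active vertex $x$ that is not special, the windows can be placed so that the following hold.
\begin{description}
\item[(a)] For each slot $s$ of $x$, no edge of $F$ joins $T(s)$ to $T(s)\cup N(s)$.
\item[(b)] If $a$ is a pendant tip at $x$ and $aa'\in F$, then $a'\notin T(s)\cup N(s)$ for some slot $s$ of $x$.
\item[(c)] Suppose that $x$ has exactly one mate $v$ and exactly one tip $a$, and that $a$ is non-pendant and $a\notin N_H(v)$. Then the long window with tip $a$ is in the unlinked slot.
\end{description}
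\end{claim}

\noindent{\bf Proof of Claim \ref{cl:place}.}
Let $s_0,s_1$ be the slots of $x$. Only arms with non-pendant tips matter. Suppose first that $x$ has two mates, so it has at most one tip $a$. As $x$ is not special, no $F$-neighbour of $a$ lies in $N(s_0)\cap N(s_1)$. This gives (b). If $a$ is non-pendant and $aa'\in F$, we obtain (a) by placing the long window in a slot $s$ with $a'\notin N(s)$.

Now suppose that $x$ has at most one mate, and let $s_0$ be unlinked. The edges of $F$ between non-pendant tips at $x$ form a matching $M$. By \eqref{eq:T}, no edge of $F$ has both ends in $N(s_1)$. Let $T(s_1)$ consist of all non-pendant tips at $x$ that lie in $N(s_1)$, together with one end of each edge of $M$ that is disjoint from $N(s_1)$. Let $T(s_0)$ consist of the remaining non-pendant tips at $x$. (If two arms have the same tip, their long windows go to the same slot.) Each edge of $M$ has exactly one end in $T(s_1)$. No vertex of $T(s_1)$ has an $F$-neighbour in $N(s_1)$, since it either lies in $N(s_1)$ or has its only $F$-neighbour in $T(s_0)$. This proves (a). Part (b) holds because $T(s_0)\cup N(s_0)=T(s_0)$ is disjoint from $T(s_1)\cup N(s_1)$, and (c) is immediate.
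\smallQED

By (W1), $m(v)$ equals $0$ for inactive full vertices, $2$ for active vertices, $6$ for pendant tips and $4$ for the other thin vertices. In particular, $\rho\le12$ on $F$.

\begin{claim}\label{cl:H}
Every edge $vv'\in H$ satisfies $\rho(v,v')\le2$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:H}.}
If one end is full and inactive, then both ends are full and $m(v)+m(v')\le2$. For mates, the link gives $m(v,v')\ge1$, so $\rho\le2+2-2$. For an arm, its two windows give $m(v,v')\ge2$, so $\rho\le2+4-4$. Each window is used in exactly one function, so for an edge of a thread (W2) gives $\rho\le4+4-6$ or $\rho\le4+6-8$.
\smallQED

\begin{claim}\label{cl:F}
Every edge $aa'\in F$ satisfies $\rho(a,a')\ge8$, unless it is the edge $tb$ of a vertex of type 2.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:F}.}
Let $p$ be the number of pendant tips among $a,a'$. Then $m(a)+m(a')=8+2p$, so we need $m(a,a')\le p$. By (W3), only the functions $f_B$ contribute to $m(a,a')$.

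First consider the block $B$ of three slots given by a vertex $x$ of type 1. The long window of $xu$ is not in $B$. Suppose that there is a tip $v$ at $y$. Then $z$ is thin, $v$ is the only tip at $y$, and $x$ is the only mate of $y$. Moreover $v\notin N_H(x)$, since otherwise $v=u$ and hence $z=t$. So, by Claim \ref{cl:place}(c), either $v$ is pendant or the long window of $yz$ is not in $B$. The same applies to $y'$. Hence every thin vertex on which $f_B$ is positive is a pendant tip or one of $u,b,z,z'$. These four vertices span no edge of $F$: the colour of $u$ differs from that of the others, $bz,bz'\notin F$ by \eqref{eq:T}, and $zz'\notin F$.

Next let $B$ have at most two slots, and let $v$ be a thin vertex with $f_B(v)>0$. If $B$ contains a slot $s$ of a vertex $x$ with the colour of $v$, then
\begin{equation}\label{eq:supp}
\text{$v$ is a pendant tip at $x$, or $v\in T(s)\cup N(s)$.}
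\end{equation}
Otherwise $B$ has just one slot, and $v$ is an $H$-neighbour of the vertex to which it belongs. We consider three cases.

{\bf Case 1:} $p=0$. Suppose that $f_B$ is positive at both $a$ and $a'$. By the above, $B$ has at most two slots. By \eqref{eq:T} and \eqref{eq:supp}, we may assume that $a\in T(s)$ and $a'\in T(s)\cup N(s)$ for a slot $s\in B$ of some vertex $x$. By Claim \ref{cl:place}(a), $x$ is special, so $a=t$. If $x$ has type 1, then $s$ is unlinked and $T(s)\cup N(s)=\{t\}$, which is impossible. So $x$ has type 2. As $t$ is non-pendant, $aa'=tb$.

{\bf Case 2:} $p=1$. Let $a$ be a pendant tip at $x$. Then $f_B(a)=1$ for the two blocks containing a slot of $x$, and $f_B(a)=0$ for all other blocks. We must show that one of these two functions vanishes at $a'$.

If one of the two blocks has three slots, then $x$ has type 1 or is a mate of a vertex of type 1. As seen above, $a$ is then the only tip at $x$, and $x$ has an unlinked slot. By \eqref{eq:supp}, the function of this slot vanishes at $a'$. Otherwise \eqref{eq:supp} applies to both blocks. If $x$ is not special, we are done by Claim \ref{cl:place}(b). If $x$ has type 2 and both functions are positive at $a'$, then $a'\in N_H(y)\cap N_H(y')=\{x,b\}$, so $aa'=tb$.

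{\bf Case 3:} $p=2$. As in Case 2, the values $f_B(a)$ sum to $2$, so $m(a,a')\le2$.
\smallQED

\step{Step 4: Repairing the vertices of type 2.}
Let $x$ have type 2. Since $b,z,z'$ are thin, $x$ is the only full $H$-neighbour of $y$ and of $y'$. Let $A$ and $A'$ be the functions of the blocks linking $x$ to $y$ and to $y'$. Let $P$ and $P'$ be the functions of the unlinked slots of $y$ and $y'$. All other members of $\mathcal F$ vanish on $\{x,y,y',b\}$. Also $P(t)=P'(t)=0$, while $A'(t)$ is $1$ if $t$ is pendant and $0$ otherwise.

\begin{claim}\label{cl:J}
There is a member $J$ of $\mathcal F$, other than $A,A',P,P'$, with $J(z)\ge1$ and $J(t)=0$. It can be chosen to be one of the following:
\begin{description}
\item[(a)] the indicator function of the window $I_3$ in the numbering given by the arm $yz$;
\item[(b)] $f_B$, where $B$ is an unlinked slot of a vertex $q$ and $qz$ is an arm without a tip;
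\item[(c)] $f_B$, where $B$ has two slots, one of them belonging to a vertex $q$ whose only arm is $qz$, and this arm has no tip.
\end{description}
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:J}.}
The vertices $t$ and $z$ are distinct and have the same colour, so $t\notin I_3$ by \eqref{eq:tz}. If $I_3$ is free, we take (a). Otherwise $z$ is a thread by itself and has a second full $H$-neighbour $q$. Here $q\ne x$ because of its colour, $q\ne y'$ by \eqref{eq:T}, and $t\notin N_H(q)$ by \eqref{eq:tz}. Thus the functions of the two blocks containing a slot of $q$ are positive at $z$ and are not among $A,A',P,P'$. If $q$ has an unlinked slot, we take (b).

Otherwise $q$ has two mates $r,r'\ne x$, and $qz$ is its only arm. This arm has no tip, so $q$ is not special. If $r$ were special, then $z$ would play the role of $b$ for $r$. Then $y$ would be a mate of $r$, forcing $r=x$. So $r$ is not special, and neither is $r'$. Hence both blocks have two slots, and their functions can be positive at $t$ only if $t$ is a tip at $r$ or at $r'$, respectively. But $t$ is the tip of at most two arms, and one of them is at $x$. So one of the two blocks gives (c).
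\smallQED

Subtract $1$ from $A(b)$, and add $1$ to each of $A'(y)$, $J(y)$ and $J(b)$. The new values are as follows.
\[
\begin{array}{c|ccccc}
 & A & A' & J & P & P'\\ \hline
x  & 1&1&0&0&0\\
y  & 1&1&1&1&0\\
y' & 0&1&0&0&1\\
b  & 0&1&1&1&1
\end{array}
\]
Only the edges $xy,yb,y'b,yz$ and $tb$ are affected. The table gives $\rho(x,y)=\rho(y,b)=\rho(y',b)=2$. The contribution of $J$ to $\rho(y,z)$ drops by one and that of $A'$ grows by at most one, so $\rho(y,z)\le2$ still holds. Finally, $m(b)=4$ and $m(t,b)=A'(t)$, so $\rho(t,b)=8$ whether or not $t$ is pendant.

We choose $J$ for every vertex of type 2 in the original list, and then make all the repairs. They do not interfere with each other. Indeed, the verification above uses only the values at $x,y,y',b,z,t$, and the repair at another vertex $x^*$ changes values only at its own vertices $y^*$ and $b^*$. Now $y^*$ is full and $x^*$ is its only full $H$-neighbour, so $y^*\notin\{x,y,y'\}$. Also $b^*$ is a thread by itself and $x^*$ is the only full $H$-neighbour of each of its $H$-neighbours, so $b^*\notin\{b,z,t\}$. Thus $\rho\le2$ on $H$ and $8\le\rho\le12$ on $F$.

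\step{Step 5: Sizes of the supports.}
A free window has at most four vertices. If it is chosen as $J$, it has at most three, and it gains two for each of the at most two arms of its thread.

Before the repairs, each arm contributes at most two vertices to the support of $f_B$, and an arm without a tip contributes one. In cases (b) and (c) of Claim \ref{cl:J}, we charge the two new vertices to the arm $qz$, which determines $x$ and now contributes three. We charge the new vertex $y$ of $A'$ to the arm $xu$, which then also contributes at most three. So a block with one slot gives at most $1+3\cdot3=10$ vertices. In a block with two slots, each of the two mates has at most two arms, and has only one if its arm was charged. This gives at most $2\cdot5=10$ vertices. A block with three slots is never changed. It gives $x,y,y',b$ and at most two vertices for each of $xu$, $yz$ and $y'z'$, again at most ten. This completes the proof.
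\end{proof}

By Lemma \ref{lem:family}, every $X\subseteq V$ satisfies
\begin{equation}\label{eq:sum}
\sum_{S\in\mathcal S_X}g_X(S)\ \ge\ 8\,w(E\setminus\delta(X))-2\,w(\delta(X))\ =\ 10\,\df(X).
\end{equation}

\begin{theorem}\label{thm:cut}
Every weighted triangle-free subcubic graph $G$ satisfies $\mc(G)\ge\frac45w(G)$.
\end{theorem}

\begin{proof}
If $\delta(X)$ is a maximum weight cut, then no gain at $X$ is positive. Hence $\df(X)\le0$ by \eqref{eq:sum}.
\end{proof}

\begin{remark}
The proof shows more: every cut that cannot be improved by moving at most ten vertices has weight at least $\frac45w(G)$. This local form is what we use for bisections.
\end{remark}

\section{Extending the bound from cuts to bisections}\label{sec:bis}

A \emph{$k$-step} is a symmetric difference of at most $k$ small sets. A $k$-step $Z$ satisfies $|Z|\le10k$ and $|\delta(Z)|\le12k$. A \emph{$k$-chain} is a sequence $X_0,\dots,X_r$ of subsets of $V$ such that $\delta(X_0)$ is a maximum weight cut, $X_r=V\setminus X_0$, and every $X_{i-1}\sd X_i$ is a $k$-step. Single vertices are small sets, so $k$-chains exist for all $k\ge1$. By Theorem \ref{thm:cut}, the two end terms have deficit at most $0$.

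Let $D_k$ be the minimum of $\max_i\df(X_i)$ over all $k$-chains. The minimum exists since the deficit takes finitely many values. Clearly $\frac45w(G)\ge D_1\ge D_2\ge\cdots$.

\begin{lemma}\label{lem:balance}
For every $k\ge1$,
\[
\mb(G)\ge\tfrac45w(G)-D_k-5k\cdot\min\{3\wm,\ 4w(G)/n\}.
\]
\end{lemma}

\begin{proof}
Take a $k$-chain attaining $D_k$. The numbers $|X_i|-n/2$ have opposite values at the two ends and change by at most $10k$ at a time. So one of them has absolute value at most $5k$, and the corresponding cut becomes a bisection when at most $5k$ vertices are moved out of its larger part. We move the vertices of least weighted degree in that part. Every weighted degree is at most $3\wm$. The average weighted degree in the larger part is at most $2w(G)/(n/2)$. The bound follows.
\end{proof}

To bound $D_k$, we remove the worst terms of a chain one at a time. Let $X$ be a term of largest deficit, and suppose that $\df(X)>0$. Then $X$ is not an end term. Let $X^-$ and $X^+$ be the terms before and after it, and put
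\[
R=\big(\delta(X\sd X^-)\cup\delta(X\sd X^+)\big)\setminus\delta(X),
\qquad
g^*(S)=g_X(S)-2w(\delta(S)\cap R).
\]
For each $Y\in\{X^-,X,X^+\}$ we have $\delta(Y)\setminus\delta(X)\subseteq R$, and therefore $g_Y(S)\ge g^*(S)$.

If $S$ is small and $g^*(S)>0$, we may \emph{bypass} $X$ by replacing
\[
X^-,\ X,\ X^+\qquad\text{with}\qquad X^-,\ X^-\sd S,\ X\sd S,\ X^+\sd S,\ X^+.
\]
The four symmetric differences of consecutive terms are $S$, $X^-\sd X$, $X\sd X^+$ and $S$. Each new term $Y\sd S$ has smaller deficit than $Y$, and hence smaller deficit than $X$.

Any process that repeatedly replaces a term of largest deficit with finitely many terms of smaller deficit must stop. Indeed, each replacement lowers either the largest deficit or the number of terms attaining it, and the deficit takes finitely many values.

\subsection{A bound in terms of the largest weight}

\begin{lemma}\label{lem:D1}
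$D_1\le48\wm$.
\end{lemma}

\begin{proof}
Start with a $1$-chain, and bypass terms of largest deficit for as long as this is possible and that deficit is positive. We end with a $1$-chain. If its largest deficit is at most $0$, we are done. Otherwise it has a term $X$ of largest deficit with $g^*(S)\le0$ for every small set $S$.

Consider the sum of $g^*(S)$ over $S\in\mathcal S_X$. By Lemma \ref{lem:family}, an edge $e$ contributes at least $-2w(e)$ if $e\in\delta(X)$, at least $-12w(e)$ if $e\in R$, and at least $8w(e)$ otherwise. Comparing with \eqref{eq:sum}, we get
\[
0\ge\sum_{S\in\mathcal S_X}g^*(S)\ge10\,\df(X)-20\,w(R).
\]
Since $|R|\le24$, it follows that $\df(X)\le2w(R)\le48\wm$.
\end{proof}

Lemma \ref{lem:D1} and Lemma \ref{lem:balance} with $k=1$ give the first bound in \eqref{eq:main}.

\begin{theorem}\label{thm:add}
Every weighted triangle-free subcubic graph $G$ has a bisection of weight at least $\frac45w(G)-63\wm$.
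\end{theorem}

\subsection{Arbitrary weights}

Theorem \ref{thm:add} says little if a few edges carry much of the weight. In that case we lower the deficit further by allowing longer steps.

\begin{lemma}\label{lem:rec}
If $j\ge1$ and $D_{2j-1}>0$, then $D_{2j+1}\le\big(1-\frac1{58j}\big)D_{2j-1}$.
\end{lemma}

\begin{proof}
Put $D=D_{2j-1}$ and $D'=\big(1-\frac1{58j}\big)D>0$. Start with a $(2j-1)$-chain attaining $D$, with all terms unmarked. We modify the chain and mark some of its terms, maintaining the following properties.
\begin{description}
\item[(i)] Every term has deficit at most $D$, and every marked term at most $D'$.
\item[(ii)] If exactly $i$ of two consecutive terms are marked, then their symmetric difference is a $(2j-1+i)$-step.
\end{description}
Suppose that a term $X$ of largest deficit has $\df(X)>D'$. By (i), $X$ is unmarked. By (ii), both $X\sd X^-$ and $X\sd X^+$ are $2j$-steps, so $|R|\le48j$.

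{\bf Case 1:} {\em $g^*(S)>0$ for some small set $S$.} Bypass $X$ using $S$, and mark each new term $Y\sd S$ exactly when $Y$ is marked. Properties (i) and (ii) are preserved.

{\bf Case 2:} {\em $g^*(S)\le0$ for every small set $S$.} Then $g_X(S)\le0$ whenever $S$ is small and $\delta(S)\cap R=\emptyset$. By Lemma \ref{lem:family}(ii), at most $12|R|\le576j$ members $S$ of $\mathcal S_X$ have $\delta(S)\cap R\ne\emptyset$. By \eqref{eq:sum}, one of them satisfies
\[
g_X(S)\ge\frac{10\,\df(X)}{576j}\ge\frac{\df(X)}{58j}.
\]
Replace $X$ with $X\sd S$ and mark the new term. Its deficit is at most $D'$, so (i) is preserved. Each of the two adjacent steps uses one more small set and has one more marked end, so (ii) is preserved.

In both cases $X$ is replaced with terms of smaller deficit, so the process stops. The result is a $(2j+1)$-chain in which every deficit is at most $D'$.
\end{proof}

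\begin{theorem}\label{thm:mult}
Every weighted triangle-free subcubic graph $G$ of order $n$ has a bisection of weight at least $\big(\frac45-2n^{-1/59}\big)w(G)$.
\end{theorem}

\begin{proof}
We may assume that $n\ge2^{59}$, as otherwise the bound is not positive. The sequence $(D_k)$ is non-increasing and $D_1\le\frac45w(G)$. So Lemma \ref{lem:rec} gives, for every $j\ge1$,
\[
D_{2j+1}\le\frac45w(G)\prod_{i=1}^{j}\Big(1-\frac1{58i}\Big)\le\frac45(j+1)^{-1/58}\,w(G).
\]
Take $j=\lfloor n^{58/59}/40\rfloor$ and apply Lemma \ref{lem:balance} with $k=2j+1$. Since $\frac45\cdot40^{1/58}<0.86$, we obtain
\begin{align*}
\frac45w(G)-\mb(G)
&\le\Big(\frac45(j+1)^{-1/58}+\frac{20(2j+1)}{n}\Big)w(G)\\
&\le\Big(0.86\,n^{-1/59}+n^{-1/59}+\frac{20}{n}\Big)w(G)\ \le\ 2n^{-1/59}\,w(G),
\end{align*}
as required.
\end{proof}

\end{document}
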